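\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Not}[equation]{Notation}
\newtheorem{Hyp}[equation]{Hypotheses}
\newtheorem{Thmm}{Theorem}
\renewcommand{\theThmm}{\Alph{Thmm}}
\theoremstyle{definition}
\newtheorem{Rmk}[equation]{Remark}

\newenvironment{enuma}{\begin{enumerate}[\upshape(a)]}{\end{enumerate}}
\newenvironment{enumr}{\begin{enumerate}[\upshape(i)]}{\end{enumerate}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\rk}{rk}
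\newcommand{\Id}{\mathrm{Id}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\cale}{\mathcal{E}}
\newcommand{\scrg}{\mathscr{G}}
\newcommand{\autf}{\Aut_{\calf}}
\newcommand{\outf}{\Out_{\calf}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\nsg}{\trianglelefteq}
\newcommand{\nnsg}{\ntrianglelefteq}
\newcommand{\sminus}{\smallsetminus}
\newcommand{\Co}{\mathit{Co}}
\newcommand{\Suz}{\mathit{Suz}}
\newcommand{\Ly}{\mathit{Ly}}
\newcommand{\McL}{\mathit{McL}}
\newcommand{\SL}{\mathit{SL}}
\newcommand{\PSL}{\mathit{PSL}}
\newcommand{\GL}{\mathit{GL}}
\newcommand{\AGL}{\mathit{AGL}}
\newcommand{\Symp}{\mathit{Sp}}
\newcommand{\GSp}{\mathit{GSp}}
\newcommand{\Weyl}{\mathsf{W}(\mathsf{E}_6)}
\newcommand{\mx}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\step}[1]{\smallskip\noindent\textbf{\boldmath #1}\ }

\title[Fusion systems realizing Todd modules]{A short proof of Oliver's theorem on fusion systems realizing Todd modules}
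\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Oliver determined the saturated fusion systems over finite $3$-groups in which a self-centralizing, nonnormal, elementary abelian subgroup is a Todd module, or the dual of one, for $2M_{12}$, $M_{11}$, or $A_6$. We give a short proof of his theorem without machine computation. One elementary proposition locates the essential subgroups in all cases, and the four systems in the case of $A_6$ are accounted for by four reflection subgroups of the Weyl group of type $\mathsf{E}_6$.
\end{abstract}

\maketitle

A saturated fusion system $\calf$ over a finite $p$-group $S$ is an abstract version of the conjugation maps between the subgroups of a Sylow $p$-subgroup of a finite group. When $S$ has a self-centralizing abelian subgroup $A$ that is not normal in $\calf$, the action of $\autf(A)$ on $A$ can come close to determining all of $\calf$. The purpose of this paper is to give a short proof of the following instance of this, the main theorem of \cite{O1}.

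\begin{Thmm}[Oliver] \label{ThA}
Suppose that $\calf$ is a saturated fusion system over a finite $3$-group $S$, and that $A\le S$ is elementary abelian, with $C_S(A)=A$ and $A\nnsg\calf$. Put $\Gamma_0=O^{3'}(\autf(A))$, and suppose that one of the following holds:
\begin{enumr}
\item $\rk(A)=6$ and $\Gamma_0\cong2M_{12}$;
\item $\rk(A)=5$ and $\Gamma_0\cong M_{11}$;
\item $\rk(A)=4$ and $\Gamma_0\cong A_6$.
\end{enumr}
Then $A$ is normal in $S$ and has a complement in $S$. Moreover, $O^{3'}(\calf)$ is simple, and is isomorphic to the $3$-fusion system of $\Co_1$ in case \textup{(i)}; of $\Suz$, $\Ly$, or $\Co_3$ in case \textup{(ii)}; and of $U_4(3)$, $U_6(2)$, $\McL$, or $\Co_2$ in case \textup{(iii)}.
\end{Thmm}

Case (i) is Theorem \ref{t:M12} below, and the other two cases make up Theorem \ref{t:small}.

Oliver's proof first shows that $\calf$ is generated by $N_\calf(A)$ and $C_\calf(Z(S))$, and then constructs a special subgroup normal in $C_\calf(Z(S))$. Both steps require a case analysis, which is long in case (i). The proof also uses the list of subgroups of $\GL_4(3)$ with order divisible by $9$ and a strongly $3$-embedded subgroup, and Dickson's list of the subgroups of $\Symp_4(3)$. Other approaches start from the group $S$. Baccanelli, Franchi, and Mainardis \cite{BFM} treat a Sylow $3$-subgroup of $\McL$. Van Beek \cite{vB} treats one of $\Co_1$, finding the candidates for essential subgroups by computer. The computer search of Parker and Semeraro \cite{PS} covers groups of order at most $3^7$.

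We do not analyze $C_\calf(Z(S))$, and we use neither of the two lists. Instead, we take an essential subgroup $E$ that does not contain $A$, and compare $B=A\cap E$ with a suitable $\autf(E)$-conjugate $C$ of $B$. Proposition \ref{p:key} shows that $E=N_S(C)$, and that $B/(B\cap C)$ is the full group of fixed points of an element of $C$ on $A/(B\cap C)$. A little linear algebra then shows, in all three cases, that $S=A\rtimes T$ and $E=[T,A]T$ for some $T\le S$. It remains to bound the number of possibilities for the automizer of $E$. The bounds we get are attained by the groups named in the theorem. In case (iii), the possibilities correspond to the subsystems $\mathsf{A}_3$, $\mathsf{A}_4$, $\mathsf{D}_4$, and $\mathsf{D}_5$ of the root system $\mathsf{E}_6$.

Several of the ideas have earlier sources. The closest relative of Proposition \ref{p:key} is \cite[Proposition 2.2]{O2}, where Oliver, following Goldschmidt \cite{Go} and O'Nan, obtains a similar count of fixed points and uses it to show that certain modules cannot occur. Playing two conjugates of an abelian subgroup against each other is also familiar from the $2F$-arguments of the amalgam method. The point of our version is that it applies to each essential subgroup not containing $A$, and recovers that subgroup. From \cite{O1} we take the arguments for the weak closure of $A$ and for the splitting in case (i), the use of a symmetric square and of coordinates in $\F_9$ to describe the modules, the two arguments in Lemma \ref{l:unique}, and the device of placing an automizer in the centralizer of a $2$-element. All of these are proved here, and no result of \cite{O1}, \cite{O2}, \cite{BFM}, \cite{vB}, or \cite{PS} is assumed.

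Section \ref{s:background} records what we quote about fusion systems and about the eight groups. Section \ref{s:general} contains the general arguments, and Section \ref{s:modules} describes the modules. Theorem \ref{ThA} is proved in Sections \ref{s:M12} and \ref{s:small}.

\medskip

\noindent\textbf{Notation and terminology:} For fusion systems we follow \cite{AKO}. Maps act on the left, $c_g(h)={}^gh=ghg^{-1}$, and $[g,h]=ghg^{-1}h^{-1}$. When $A$ is regarded as a module we write it additively, so that $[g,v]=(g-1)v$. If $A$ is a normal elementary abelian $3$-subgroup of a group containing $g$, then
\[ (vg)^3=\bigl((g-1)^2v\bigr)\cdot g^3 \qquad\text{for } v\in A. \tag{$*$} \]
Shapes of groups are written as in \cite{Atlas}.

\section{Background} \label{s:background}

\subsection{Fusion systems}

Besides the Sylow and extension axioms, we need the following standard results.

\begin{Thm} \label{t:standard}
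Let $\calf$ be a saturated fusion system over a finite $p$-group $S$.
\begin{enuma}
\item \cite[\S I.3, Proposition I.4.5]{AKO} The automizers of $S$ and of the essential subgroups generate $\calf$. A weakly closed subgroup that lies in every essential subgroup is normal in $\calf$. A subgroup normal in $\calf$ lies in every centric subgroup $Q$ with $O_p(\outf(Q))=1$.
\item \cite[Proposition A.7]{AKO} Let $E$ be essential, and put $P=\Out_S(E)$. Then $O_p(\outf(E))=1$, and
\[ H=\gen{g\in\outf(E)\mid P\cap{}^gP\ne1} \]
is strongly $p$-embedded: it is a proper subgroup, and $p\nmid|H\cap{}^gH|$ for $g\notin H$.
\item \cite[Theorem III.5.10]{AKO} If $A=C_S(A)$ is weakly closed, then $N_\calf(A)$ has a model: a finite group $M$ with Sylow $p$-subgroup $S$ such that $A=C_M(A)\nsg M$ and $\calf_S(M)=N_\calf(A)$.
\item \cite[Theorem I.7.7]{AKO} Among the saturated subsystems over $S$ that contain $O^{p'}(\autf(Q))$ for all $Q\le S$ there is a smallest one, $O^{p'}(\calf)$. Together with $\autf(S)$ it generates $\calf$.
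\end{enuma}
\end{Thm}

If $Q$ is invariant under $\autf(S)$, the Frattini argument and the extension axiom give
\begin{equation} \label{e:Frattini}
\autf(Q)=O^{p'}(\autf(Q))\cdot\{\alpha|_Q\mid\alpha\in\autf(S)\}.
\end{equation}

\begin{Lem} \label{l:index}
Let $\calf=O^{p'}(\calf)$ be a saturated fusion system over $S\ne1$.
\begin{enuma}
\item If $\cale\le\calf$ is a saturated subsystem over $S$ that is normalized by $\autf(S)$, and $\calf=\gen{\cale,\autf(S)}$, then $\cale=\calf$.
\item If $1$ and $S$ are the only strongly closed subgroups, then $\calf$ is simple.
\end{enuma}
\end{Lem}

\begin{proof}
In (a), conjugation by any isomorphism in $\calf$ takes automizers in $\cale$ to automizers in $\cale$. In particular, $\Aut_\cale(Q)\nsg\autf(Q)$ for all $Q$. This normal subgroup has index prime to $p$ when $Q$ is fully normalized, and hence for all $Q$. So $\cale\ge O^{p'}(\calf)$. In (b), a nontrivial normal subsystem is a subsystem over $S$, and satisfies the hypotheses of (a) by definition \cite[Definition I.6.1]{AKO}.
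\end{proof}

\subsection{The eight groups}

Each group $G$ in Theorem \ref{ThA} has two subgroups $A$ and $Q$ that are normal in a Sylow $3$-subgroup, contain their centralizers in $G$, and have the normalizers shown in Table \ref{tbl:groups}. See \cite{Atlas}, and \cite{As} for the sporadic groups. For $U_6(2)$, the group $N_G(A)$ is the image of the monomial subgroup of $\mathit{SU}_6(2)$. This is all that we use about these groups.

\begin{table}[ht]
\[ \renewcommand{\arraystretch}{1.2}
\begin{array}{c|cc|ccc}
G & A & N_G(A)/A & Q & N_G(Q)/Q & d \\\hline
U_4(3) & 3^4 & A_6 & 3^{1+4} & 2S_4 & 2 \\
\McL & 3^4 & M_{10} & 3^{1+4} & 2S_5 & 2 \\
U_6(2) & 3^4 & S_6 & 3^{1+4} & (Q_8\times Q_8).S_3 & 2 \\
\Co_2 & 3^4 & A_6.D_8 & 3^{1+4} & 2^{1+4}.S_5 & 2 \\\hline
\Suz & 3^5 & M_{11} & 3^{2+4} & 2(A_4\times2^2).2 & 8 \\
\Ly & 3^5 & 2\times M_{11} & 3^{2+4} & 2A_5.D_8 & 8 \\\hline
\Co_3 & 3^5 & 2\times M_{11} & 3^{1+4} & 4S_6 & 4 \\\hline
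\Co_1 & 3^6 & 2M_{12} & 3^{1+4} & \Symp_4(3).2 & 2
\end{array} \]
\caption{Here $d$ is the index of $O^{3'}(N_G(Q)/Q)$ in $N_G(Q)/Q$.}
\label{tbl:groups}
\end{table}

In each row, the special group $Q$ has no abelian subgroup as large as $A$. So $A$ is not normal in the $3$-fusion system of $G$ by Theorem \ref{t:standard}(a), and that system satisfies the hypotheses of Theorem \ref{ThA}. In the first seven rows $Q$ is essential, since $N_G(Q)/Q$ has more than one Sylow $3$-subgroup and any two of them meet trivially.

\section{General lemmas} \label{s:general}

In this section, $p$ is any prime and $\calf$ is a saturated fusion system over a finite $p$-group $S$.

\begin{Lem} \label{l:wcl}
Let $A=C_S(A)$ be elementary abelian, and assume that $|A:C_A(U)|>|U|$ for each nontrivial elementary abelian $p$-subgroup $U\le\autf(A)$. Then $A$ is weakly closed, and $\calf$-conjugate elements of $A$ are conjugate under $\autf(A)$.
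\end{Lem}

\begin{proof}
If $A$ is not weakly closed, then $N_S(A)$ contains an $\calf$-conjugate $A'\ne A$. This is clear if $A\nsg S$, and otherwise we can conjugate $A$ by an element of $N_S(N_S(A))\sminus N_S(A)$. But then $U=\Aut_{A'}(A)$ has order $|A:A\cap A'|$ and centralizes $A\cap A'$, contrary to the hypothesis.

If $v,v'\in A$ are $\calf$-conjugate, choose morphisms that send them to the same generator of a fully centralized subgroup. Both extend to $A$ by the extension axiom, and the extensions are automorphisms of $A$.
\end{proof}

The next proposition is the main tool in the paper. Note that $\outf(E)$ permutes the normal subgroups of $E$.

\begin{Prop} \label{p:key}
Let $A\nsg S$ be abelian, and let $E$ be an essential subgroup with $A\nleq E$. Put $B=A\cap E$, and let $P\le H<\outf(E)$ be as in Theorem \ref{t:standard}(b). Choose $g\in\outf(E)\sminus H$ with $|B\cap g(B)|$ as large as possible, and set
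\[ C=g(B) \qquad\text{and}\qquad D=B\cap C=A\cap C. \]
Thus $B$, $C$, and $D$ are normal in $E$, $[C,B]\le D\le C_A(C)$, and $|CA/A|=|B/D|$. Then the following hold.
\begin{enuma}
\item The stabilizer of $B$ in $\outf(E)$ lies in $H$. In particular, $D<B$.
\item $E=N_S(C)$.
\item If $u\in C\sminus D$ and $uA\in Z(EA/A)$, then $B=\{v\in A\mid [u,v]\in D\}$.
\item If $|N_A(E)/B|=|B/D|$, then for any $b,b'\in B\sminus D$, the coset $b'D$ contains an $\calf$-conjugate of $b$.
\end{enuma}
\end{Prop}

\begin{proof}
Since $E$ is centric, $P\cong N_S(E)/E$. Since $E<AE$, we have $N_A(E)>B$.

\step{(a)} The stabilizer of $B$ contains $P$. The classes of those automorphisms in $\autf(E)$ that are trivial on $B$ and on $E/B$ form a normal $p$-subgroup of the stabilizer, and hence a subgroup of $P$. This subgroup is nontrivial because it contains the image of $N_A(E)$. So its normalizer lies in $H$.

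\step{(b)} Let $n\in N_S(E)\sminus E$. Its image in $P$ is nontrivial, and hence is not in ${}^gH$. So $g^{-1}[c_n]g\notin H$, and the choice of $g$ gives
\begin{equation} \label{e:max}
|C\cap{}^nC|=|B\cap g^{-1}[c_n]g(B)|\le|D|<|C|.
\end{equation}
Thus $E$ is its own normalizer in the $p$-group $N_S(C)$, which proves (b).

\step{(c)} If $v\in N_A(E)\sminus B$, then $v$ centralizes $D$, so $C\cap{}^vC=D$ by \eqref{e:max}. An element $u\in C$ with $[u,v]\in D$ lies in this intersection. Hence
\begin{equation} \label{e:free}
\{v\in N_A(E)\mid[u,v]\in D\}=B \qquad\text{for all } u\in C\sminus D.
\end{equation}
If $uA$ is central in $EA/A$, then $B_1=\{v\in A\mid[u,v]\in D\}$ is normalized by $E$. By \eqref{e:free}, $E$ has no nontrivial fixed point on $B_1/B$. So $B_1=B$.

\step{(d)} Fix $u\in C\sminus D$. By \eqref{e:free} and the hypothesis, $v\mapsto[u,v]$ induces a bijection $N_A(E)/B\to B/D$. So $\Aut_A(E)$ is transitive on the cosets of $D$ contained in $Bu$. The element $g^{-1}$ satisfies the same conditions as $g$. Applying the last statement to $g^{-1}$ and then conjugating by $g$, we find that a conjugate of $\Aut_A(E)$ in $\autf(E)$ is transitive on the cosets of $D$ in $Cb$, for each $b\in B\sminus D$. Hence each of the cosets $bD$, $buD$, $b'uD$, $b'D$ is carried to the next by an element of $\autf(E)$.
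\end{proof}

\section{The Todd modules} \label{s:modules}

We take the following from the tables of Brauer characters \cite{JLPW}. The nontrivial irreducible $\F_3$-modules of least dimension are one of dimension $4$ for $A_6$, a dual pair of dimension $5$ for $M_{11}$, and a pair of dimension $6$ for $2M_{12}$, which are interchanged by the outer automorphism. All of them are absolutely irreducible. So there are just four pairs $(\Gamma_0,A)$ in Theorem \ref{ThA}, up to isomorphism. The three outer automorphism groups have orders $4$, $1$, and $2$. Hence
\begin{equation} \label{e:normalizer}
N_{\Aut(A)}(\Gamma_0)/\Gamma_0 \text{ is a $2$-group},
\end{equation}
and this normalizer is $\Gamma_0\times\{\pm\Id\}$ for $M_{11}$ and is $\Gamma_0$ for $2M_{12}$.

\subsection{The Golay code as a space of polynomials} \label{s:Golay}

Let $\scrg$ be the space of polynomials of degree at most $2$ in $\F_3[x,y]$. The anisotropic quadratic forms in $x$ and $y$ are $\pm q_1,\pm q_2,\pm q_3$, where
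\[ q_1=x^2+y^2,\qquad q_2=x^2+xy-y^2,\qquad q_3=x^2-xy-y^2. \]
Write the quadratic part of $f\in\scrg$ as $\sum_j\lambda_j(f)q_j$. We regard $f$ as the word of length $12$ that consists of its nine values on $\F_3^2$ and the three scalars $\lambda_j(f)$.

\begin{Lem} \label{l:Golay}
The space $\scrg$ is the extended ternary Golay code. Its group $2M_{12}$ of monomial automorphisms contains $-\Id$ and the group $\AGL_2(3)$ of affine substitutions.
\end{Lem}

\begin{proof}
The sum of the values of a polynomial of degree at most $4$ is its coefficient of $x^2y^2$. For $q_iq_j$ this coefficient is $-\delta_{ij}$. So $\scrg$ is self-dual, and all weights are multiples of $3$. A nonzero polynomial of degree $e$ has at most $3e$ zeros, and if $e=2$ then some $\lambda_j$ is nonzero on it. So all nonzero weights exceed $3$. The Golay code is the only ternary $[12,6,6]$ code, and its monomial group is $2M_{12}$ \cite[Chapter 20]{MS}. An affine substitution permutes the nine points and the forms $\pm q_j$, and so is monomial.
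\end{proof}

\begin{Not} \label{n:M12}
In case \textup{(i)} we take $A=\scrg$, with subspaces
\[ Z=\F_3\cdot1,\qquad L=Z\oplus\F_3x,\qquad W=L\oplus\F_3x^2,\qquad A_*=W\oplus Ly. \]
Let $\rho$ be the substitution $x\mapsto x+1$, and for $l\in L$ let $u_l$ be the substitution $y\mapsto y+l$. Set $R=\{u_l\mid l\in L\}$ and $T=R\gen\rho$.
\end{Not}

The group $T$ is extraspecial of order $27$ with center $\gen{u_1}$, and is a Sylow $3$-subgroup of $2M_{12}$. The action of $R$ is given by
\begin{equation} \label{e:R}
[u_l,W]=0,\qquad [u_l,my]=lm,\qquad [u_l,y^2]=2ly+l^2 \qquad(l,m\in L).
\end{equation}

\begin{Lem} \label{l:mod12}
Assume Notation \ref{n:M12}.
\begin{enuma}
\item If $l\ne0$, then $u_l-1$ has kernel $W$ and $(u_l-1)^2$ has kernel $A_*$.
\item Each element of $T\sminus R$ acts on $W$ with a single Jordan block.
\item $|A:C_A(t)|\ge27$ for each nontrivial $t\in T$.
\item Exactly six elements of $W$ have weight $12$.
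\end{enuma}
\end{Lem}

\begin{proof}
Part (a) follows from \eqref{e:R}, and (b) from $(\rho-1)^2x^2=2$. An element of $T\sminus R$ has a $1$-dimensional fixed space on each of $W$, $A_*/W$, and $A/A_*$, and with (a) this gives (c). Eight elements of $W$ vanish nowhere on $\F_3$. Two are constant and have weight $9$. The other six have degree $2$, and hence have weight greater than $9$.
\end{proof}

\subsection{Coordinates for the modules of \texorpdfstring{$M_{11}$ and $A_6$}{M11 and A6}} \label{s:coord}

Write $\F_9=\F_3[i]$ with $i^2=-1$, and put $\zeta=1+i$, an element of order $8$. Let $\bar t$, $\Tr(t)$, and $\Nm(t)$ be the conjugate, trace, and norm of $t\in\F_9$. We describe the remaining three modules as spaces of triples $(a,b,c)$, keeping the names that the cases have in \cite{O1}. In each case, a Sylow $3$-subgroup $T$ of $\Gamma_0$ is identified with the additive group of $\F_9$, and $N_{\Gamma_0}(T)=T\rtimes K$. Recall that this normalizer has order $36$ in $A_6$ and $144$ in $M_{11}$, and that in both groups distinct Sylow $3$-subgroups meet trivially. The results are collected in Table \ref{tbl:modules}.

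\step{The $A_6$-case.} Let $\Gamma_0=\PSL_2(9)$ act on the Hermitian matrices $h=\mx{a}{b}{\bar b}{c}$ by $h\mapsto gh\bar g^{\mathsf T}$. This identifies $\Gamma_0$ with $\Omega_4^-(3)$, the commutator subgroup of the orthogonal group of the form $\det(h)=ac-\Nm(b)$. Let $t\in T$ act as $\mx10t1$, and put $K=\gen k$, where $k$ is the class of $\mx{\zeta}00{\zeta^{-1}}$.

\step{The $M_{11}^*$-case.} The stabilizer in $2M_{12}$ of the position of the coordinate $\lambda_1$ is $M_{11}\times\{\pm\Id\}$. It acts on $A=\ker(\lambda_1)$, and since $\dim A$ is odd, $M_{11}$ is the subgroup acting with determinant $1$. In terms of $w=x+iy$ we have $q_1=\Nm(w)$, and $A$ consists of the functions $\Tr(aw^2+bw)+c$. Let $t\in T$ send $f(w)$ to $f(w+t)$. The maps
\[ k\colon f(w)\mapsto-f(\zeta w) \qquad\text{and}\qquad \phi\colon f(w)\mapsto f(\bar w) \]
fix $q_1$ and have determinant $1$ on $A$. Put $K=\gen{k,\phi}$.

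\step{The $M_{11}$-case.} This is the dual of the last module, with $T$, $k$, and $\phi$ replaced by their transposes. We choose coordinates in which evaluation at $w$ is the triple $(1,w,w^2)$.

\begin{table}[ht]
\[ \renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
 & A & t(a,b,c) & k(a,b,c) & {}^kt \\\hline
A_6 & \F_3\times\F_9\times\F_3 & (a,\ b+a\bar t,\ c+\Tr(bt)+a\Nm(t)) & (-a,ib,-c) & it \\
M_{11} & \F_3\times\F_9\times\F_9 & (a,\ b+at,\ c+2bt+at^2) & -(a,\zeta b,\zeta^2c) & \zeta t \\
M_{11}^* & \F_9\times\F_9\times\F_3 & (a,\ b+2at,\ c+\Tr(bt+at^2)) & -(\zeta^2a,\zeta b,c) & \zeta^{-1}t
\end{array} \]
\caption{In the last two cases, $\phi$ conjugates each of $a$, $b$, $c$, and $t$.}
\label{tbl:modules}
\end{table}

\begin{Lem} \label{l:mod11}
In each of these three cases, set $A_*=\{(0,b,c)\}$ and $Z=\{(0,0,c)\}=C_A(T)$. Let $t\in T$ be nontrivial.
\begin{enuma}
\item $[t,v]\notin Z$ for $v\in A\sminus A_*$; $[t,A_*]=Z$; and $[T,v]=Z$ for $v\in A_*\sminus Z$.
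\item $|A:C_A(t)|$ is $9$ in the $A_6$-case and is $27$ otherwise.
\item The kernel of $(t-1)^2$ contains $A_*$, with equality in the $A_6$- and $M_{11}$-cases.
\item If $\psi\colon T\to A/A_*$ is a homomorphism and $(s-1)^2\psi(s)=0$ for all $s\in T$, then $\psi=0$.
\item In the $M_{11}$-case, the nonzero elements of $Z$ are not all conjugate under $\Gamma_0\times\{\pm\Id\}$.
\end{enuma}
\end{Lem}

\begin{proof}
Part (a) can be read from Table \ref{tbl:modules}. It gives $|A:C_A(t)|=|A/A_*|\cdot|Z|$, which is (b). The endomorphism $(t-1)^2$ sends $(a,b,c)$ to the element of $Z$ with last coordinate $2a\Nm(t)$, $2at^2$, or $2\Tr(at^2)$, respectively. This proves (c), and also (d) in the first two cases. In the $M_{11}^*$-case, write $\psi(s)=\alpha s+\beta s^3$ with $\alpha,\beta\in\F_9$. Then $\Tr(\psi(s)s^2)=\bar\alpha s+\alpha s^3+\beta s^5+\bar\beta s^7$ has nine zeros, so $\alpha=\beta=0$.

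For (e), the group permutes the eleven coordinate functionals up to sign. Of these, $\lambda_2$ and $\lambda_3$ lie in $Z$ and the nine evaluations do not. So an invariant set contains exactly four of the eight nonzero elements of $Z$.
\end{proof}

\subsection{First consequences for fusion systems}

\begin{Hyp} \label{h:main}
Let $\calf$, $S$, $A$, and $\Gamma_0$ satisfy the hypotheses of Theorem \ref{ThA}, and set $\Gamma=\autf(A)$.
\end{Hyp}

\begin{Lem} \label{l:first}
Assume Hypotheses \ref{h:main}.
\begin{enuma}
\item $A$ is weakly closed, hence normal in $S$, and $\calf$-conjugate elements of $A$ are $\Gamma$-conjugate.
\item $O^{3'}(\calf)$ also satisfies Hypotheses \ref{h:main}, with the same $A$ and $\Gamma_0$.
\item Some essential subgroup $E$ does not contain $A$. For any such $E$, in the notation of Proposition \ref{p:key}, either $|B/D|=9$, or $|B/D|=3$ and we are in the $A_6$-case.
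\end{enuma}
\end{Lem}

\begin{proof}
Elementary abelian subgroups of $T$ have order at most $9$. So Lemma \ref{l:wcl} applies, by Lemmas \ref{l:mod12}(c) and \ref{l:mod11}(b) and since $|A:C_A(T)|=27$ in the $A_6$-case. This proves (a). If $A$ were normal in $O^{3'}(\calf)$, it would be normal in $\calf$ by Theorem \ref{t:standard}(d), and (b) follows.

The subgroup $E$ exists by Theorem \ref{t:standard}(a). The group $CA/A$ is elementary abelian and nontrivial, so $|B/D|$ is $3$ or $9$. Suppose it is $3$, and take $u\in C\sminus D$. Then $CA/A$ is normal of order $3$ in $EA/A$, and hence is central. By Proposition \ref{p:key}(c), $u$ has a single Jordan block on $A/D$. So it has a single block on the quotient $A/C_A(u)$, which is annihilated by $(u-1)^2$. Thus $|A:C_A(u)|\le9$, and this happens only in the $A_6$-case.
\end{proof}

From now on, we identify $(\Gamma_0,A)$ with one of the four pairs above in such a way that $\Aut_S(A)=T$. We also identify $S/A$ with $T$, and let $M$ be a model for $N_\calf(A)$. Thus $M/A\cong\Gamma$.

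\section{Fusion systems involving \texorpdfstring{$2M_{12}$}{2M12}} \label{s:M12}

Throughout this section, we assume case (i) of Hypotheses \ref{h:main} and use Notation \ref{n:M12}. Here $\Gamma=\Gamma_0$. The element $-\Id\in Z(\Gamma)$ lifts to an involution in $M$, whose centralizer is a complement to $A$ by the Frattini argument. So we can identify
\[ M=A\rtimes\Gamma_0 \qquad\text{and}\qquad S=A\rtimes T. \]

\begin{Prop} \label{p:E12}
The only essential subgroup that does not contain $A$ is $A_*T$.
\end{Prop}

\begin{proof}
Let $E$ be such a subgroup, with $B$, $C$, and $D$ as in Proposition \ref{p:key}. By Lemma \ref{l:first}(c), $CA/A$ has order $9$, so it contains $u_1\in Z(T)$. Hence $W=C_A(u_1)\le B$ by Proposition \ref{p:key}(c). Since $[C,[C,B]]=0$, Lemma \ref{l:mod12}(b) shows that $CA/A=R$. Therefore $[R,B]\le D\le C_A(R)=W$, and
\[ D\le W\le B\le A_*, \qquad |B/D|=9. \]

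We claim that $B=A_*$. Assume otherwise, so that $D<W$. If $EA=S$, then $D$ is a proper $\rho$-invariant subspace of $W$, and so $D\le L=[u_1,A_*]$. Proposition \ref{p:key}(c) then gives $|B|=|C_A(u_1)|\cdot|D|=27|D|$, which is false. So $EA/A=R$, and Proposition \ref{p:key}(c) applies to every $u_l\ne1$. If $my\in B$ for some nonzero $m\in L$, then $[u_m,A_*]=mL=[R,my]\le D$ by \eqref{e:R}, and hence $A_*\le B$, contrary to assumption. Thus $B=W$, $|D|=3$, and $N_A(E)=A_*$.

Weights are preserved by $\Gamma$, and hence by $\calf$-conjugacy within $A$. By Lemma \ref{l:mod12}(d), some element of $W\sminus D$ has weight $12$. By Proposition \ref{p:key}(d), each of the eight nontrivial cosets of $D$ in $W$ then contains an element of weight $12$. As there are only six such elements, the claim is proved.

So $B=A_*$ and $D=W$. Since $C$ has exponent $3$, we have $C\le A_*R$ by ($*$) and Lemma \ref{l:mod12}(a). The group $A_*R/W$ is elementary abelian, so there is a linear map $\psi\colon L\to L$ such that $C$ is generated by $W$ and the elements $(\psi(l)y)\cdot u_l$. These elements commute, and by \eqref{e:R} this means that $l\psi(m)=m\psi(l)$ for all $l,m\in L$. In particular $\psi(x)=x\psi(1)$, so $\psi$ is a scalar. By \eqref{e:R} again, $C$ is conjugate to $WR$ by a multiple of $y^2$. Now $N_S(WR)=A_*T$, which is normal of index $3$ in $S$. So $E=N_S(C)=A_*T$ by Proposition \ref{p:key}(b).
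\end{proof}

\begin{Rmk}
The configuration $B=W$, $|D|=3$ also arises in Section 4 of the arXiv version of \cite{O1}, in Case 2 of the proof that $C_\calf(Z)$ and $N_\calf(A)$ generate $\calf$. It is excluded there on the ground that, in our notation, the four subspaces $mL$ cover $W$. They in fact miss the six irreducible polynomials, so some further argument, such as the one with weights above, is needed.
\end{Rmk}

\begin{Prop} \label{p:Aut12}
Set $E=A_*T$. Let $K=\gen{k_1,k_2}\le N_{\Gamma_0}(T)$, where $k_1$ and $k_2$ are the substitutions $x\mapsto-x$ and $y\mapsto-y$. Then $O^{3'}(\outf(E))=O^{3'}(C_{\Out(E)}(K))$.
\end{Prop}

\begin{proof}
The group $T$ acts faithfully on $A_*/Z$, with fixed subspace $L/Z$. So $E$ has center $Z$ and second center $L$, and $X=C_E(L)=A_*R$ is characteristic in $E$. The Frattini subgroup of $E$ is $\Phi=(W\oplus\F_3y)\gen{u_1}$. The classes of $xy$, $u_x$, and $\rho$ form a basis of $E/\Phi$, and the first two span $X/\Phi$. Both $k_1$ and $k_2$ invert $xy$ and $u_x$, while $\rho$ is inverted by $k_1$ and centralized by $k_2$.

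Since $O_3(\outf(E))=1$, the group $\outf(E)$ embeds in $\Aut(X/\Phi)\times\Aut(E/X)$. As $K$ acts by scalars on both factors, $\outf(E)$ is contained in $J=C_{\Out(E)}(K)$.

We show that $J$ acts faithfully on $E/\Phi$. By coprime action, an element of the kernel is represented by an automorphism $\gamma$ that commutes with $K$. The elements $\gamma(xy)$ and $\gamma(u_x)$ are centralized by $k_1k_2$, so they differ from $xy$ and $u_x$ by factors in $C_\Phi(k_1k_2)=Z\oplus\F_3x^2$. These factors commute with $xy$, $u_x$, and $k_1$. Since $k_1$ inverts $\gamma(xy)$ and $\gamma(u_x)$, both factors are trivial. Similarly, $\gamma(\rho)=f\cdot\rho$ for some $f\in C_\Phi(k_2)=W$, and $k_1$ inverts this element. This says that $f(-x)+f(x-1)=0$, so $f$ is a multiple of $x-1=[x^2,\rho]$. Hence $\gamma$ is conjugation by a multiple of $x^2$, and is inner.

Thus $J$ embeds in the centralizer of $K$ in $\Aut(E/\Phi)$, which is $\GL_2(3)\times\GL_1(3)$. Any two Sylow $3$-subgroups of that group generate $\SL_2(3)$, and $\outf(E)$ contains at least two of them.
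\end{proof}

\begin{Thm} \label{t:M12}
Theorem \ref{ThA} holds in case \textup{(i)}.
\end{Thm}

\begin{proof}
We have seen that $S=A\rtimes T$. By Theorem \ref{t:standard}(a), Proposition \ref{p:E12}, and \eqref{e:Frattini}, $\calf$ is generated by $\calf_S(A\rtimes\Gamma_0)$ and $O^{3'}(\autf(E))$. The latter group does not depend on $\calf$, by Proposition \ref{p:Aut12}. So up to isomorphism, at most one fusion system satisfies the hypotheses. Both $O^{3'}(\calf)$ and the $3$-fusion system of $\Co_1$ satisfy them, so $\calf=O^{3'}(\calf)$ is isomorphic to the latter.

A nontrivial strongly closed subgroup meets $Z(S)\le A$ nontrivially, and so contains the irreducible module $A$. It therefore contains $C$, and hence $R$. Since $\rho$ is conjugate to $u_1$ in $\AGL_2(3)$, it is all of $S$. So $\calf$ is simple by Lemma \ref{l:index}(b).
\end{proof}

\section{Fusion systems involving \texorpdfstring{$M_{11}$ and $A_6$}{M11 and A6}} \label{s:small}

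We now assume case (ii) or (iii) of Hypotheses \ref{h:main}, and use the notation of Section \ref{s:coord}.

\subsection{The essential subgroups}

\begin{Prop} \label{p:E11}
Let $E$ be an essential subgroup that does not contain $A$. Then $E\cap A=A_*$, $EA=S$, and $E$ has exponent $3$. Also, $S$ splits over $A$.
\end{Prop}

\begin{proof}
We use the notation of Proposition \ref{p:key}. Since $T$ is abelian, part (c) of that proposition applies to every $u\in C\sminus D$. In particular, $Z\le C_A(u)\le B$.

\step{Case 1: $|B/D|=9$.} Here $CA=S$. As $C$ is elementary abelian, $S$ splits over $A$. Also $[T,B]\le D\le Z$, so $B\le A_*$ by Lemma \ref{l:mod11}(a).

If $B=Z$, then we are in the $M_{11}$-case, $D=0$, and $N_A(E)=A_*$. By Proposition \ref{p:key}(d), the nonzero elements of $Z$ are then all $\calf$-conjugate. This contradicts Lemmas \ref{l:first}(a) and \ref{l:mod11}(e). So $B>Z$, whence $D\ge[T,B]=Z$ and $B=A_*$. The group $E=BC$ has class $2$ and is generated by elements of order $3$, so it has exponent $3$.

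\step{Case 2: $|B/D|=3$.} By Lemma \ref{l:first}(c), we are in the $A_6$-case. Fix $u\in C\sminus D$, and set $Y=C_A(u)\gen u$, an elementary abelian group of order $27$. Each $S$-conjugate of $u$ has order $3$ and lies in $Au$, and so lies in $A_*u$ by ($*$) and Lemma \ref{l:mod11}(c). Thus $Y$ has at most three $S$-conjugates, and
\[ |N_S(Y)|\ge3^5. \]
Since $(u-1)^2B=0$, either $B=C_A(u)$ or $B=A_*$.

Suppose that $B=C_A(u)$. Then $|D|=3$, and $D\ne Z=[u,A_*]$ by Proposition \ref{p:key}(c). As $E$ centralizes $D$, we have $EA\ne S$, and so $E=Y$ and $|P|\ge9$. The index of $H$ in $\outf(E)$ is greater than $1$, and is congruent to $1$ modulo $|P|$ because $H$ is strongly $3$-embedded. By Proposition \ref{p:key}(a), it is at most $13$, the number of subgroups of order $9$ in $E$. So it is $10$, which is impossible since $5\nmid|\GL_3(3)|$.

Thus $B=A_*$, $D=C_A(u)$, and $C=Y$. So $E=N_S(Y)$ has index $3$ in $S$, $EA=S$, and $Z(E)=Z$. The subgroup $B/Z$ is central in $E/Z$, and hence so is its conjugate $C/Z$. Since $|E:BC|=3$, it follows that $E/Z$ is abelian. A $3$-group with two abelian subgroups of index $3$ has commutator subgroup of order at most $3$, whereas that of $S/Z$ contains $A_*/Z$. So $E$ is characteristic in $S$.

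By the extension axiom, $k$ extends to an automorphism of $S$. This sends $u$ to an element $u'\in E$ of order $3$ such that $E=A_*\gen{u,u'}$. Since $E$ has class $2$, it has exponent $3$. Finally, $[u,u']\in Z=[u,A_*]$, so after multiplying $u'$ by an element of $A_*$ we can assume that it commutes with $u$. Then $\gen{u,u'}$ is a complement to $A$.
\end{proof}

By Gasch\"utz's theorem, $M$ also splits over $A$. So we can identify $M=A\rtimes\Gamma$ and $S=A\rtimes T$. From now on we set
\[ E=A_*T. \]
This group has exponent $3$ by ($*$), and $Z(E)=[E,E]=Z$.

\begin{Lem} \label{l:unique}
The group $E$ is the only subgroup of $S$ of exponent $3$ such that $E\cap A=A_*$ and $EA=S$. It is the only essential subgroup other than $A$, and
\[ \calf=\gen{\autf(S),\ \Gamma_0,\ O^{3'}(\autf(E))}. \]
\end{Lem}

\begin{proof}
The image of any such subgroup in $S/A_*=(A/A_*)\times T$ is the graph of a homomorphism $\psi\colon T\to A/A_*$, and $\psi=0$ by ($*$) and Lemma \ref{l:mod11}(d). So by Lemma \ref{l:first}(c) and Proposition \ref{p:E11}, $E$ is the unique essential subgroup not containing $A$. If $A<Q\le S$, then $S$ is the only Sylow $3$-subgroup of $M$ that contains $Q$. Hence $\Aut_S(Q)$ is normal in $\Aut_M(Q)=\autf(Q)$, and $Q$ is not essential. The last statement follows from Theorem \ref{t:standard}(a) and \eqref{e:Frattini}.
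\end{proof}

\begin{Lem} \label{l:rigid}
Let $\calf'$ be a second fusion system over $S$ that satisfies Hypotheses \ref{h:main} with the same $A$ and $\Gamma_0$. If $\Aut_{\calf'}(E)\le\autf(E)$, then $\calf'\le\calf$.
\end{Lem}

\begin{proof}
By Lemma \ref{l:unique}, applied to $\calf'$, it suffices to show that each $\alpha'\in\Aut_{\calf'}(S)$ lies in $\calf$. By the extension axiom, $\alpha'|_E$ extends to some $\alpha\in\autf(S)$. Then $\delta=\alpha^{-1}\alpha'$ is the identity on $E$. Since $C_S(E)\le E$, it is also trivial on $S/E$, and so has $3$-power order. Now $\delta|_A$ normalizes $\Gamma_0$ and $T$, so it lies in $T$ by \eqref{e:normalizer}. As $T$ is faithful on $A_*\le E$, we get $\delta|_A=\Id$. Thus $\delta$ is the identity on $AE=S$.
\end{proof}

\subsection{The automizer of \texorpdfstring{$E$}{E}}

\begin{Not} \label{n:standard}
Fix one of the three modules, and let $K$ act on $S=A\rtimes T$ by conjugation in $A\rtimes\Gamma_0$. Call a fusion system $\calf$ over $S$ \emph{standard} if it satisfies Hypotheses \ref{h:main} with the given $A$ and $\Gamma_0$, and $K\le\autf(S)$. For such a system, identify $K$ with its image in $\Out(E)$, and set
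\[ P=\Out_S(E),\qquad \Delta=O^{3'}(\outf(E)),\qquad \Lambda=\Lambda(\calf)=\Delta K. \]
Let $\Theta$ be the group of those automorphisms of $S$ that leave $A$ invariant and whose restrictions to $A$ normalize $\Gamma_0$.
\end{Not}

The identification $M=A\rtimes\Gamma$ makes each of our fusion systems standard. The group $\Theta$ leaves $E$ invariant by Lemma \ref{l:unique}, and so acts on $\Out(E)$.

We identify $E/Z$ with $\F_9^2$, writing $(b,t)$ for the class of $(0,b,c)\cdot t$. By Table \ref{tbl:modules}, the commutator map on $E/Z$ is, up to sign, $bt'-b't$ in the $M_{11}$-case and $\Tr(bt'-b't)$ in the other two cases. The group $P$ consists of the maps that send $(b,t)$ to
\[ (b+a\bar t,t)\ \ (a\in\F_3), \qquad (b+at,t)\ \ (a\in\F_3), \qquad\text{or}\qquad (b+at,t)\ \ (a\in\F_9) \]
in the $A_6$-, $M_{11}$-, or $M_{11}^*$-case, respectively.

\begin{Prop} \label{p:count10}
In the $A_6$-case, the groups $\Lambda(\calf)$, for $\calf$ standard, fall into at most four classes under $\Theta$. In all cases $|\Lambda:\Delta|\ge2$.
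\end{Prop}

\begin{proof}
The group $E$ is extraspecial of exponent $3$, so $\Out(E)$ is the group $\GSp_4(3)$ of symplectic similitudes of $E/Z$ \cite{Wi}. Its quotient by $\{\pm\Id\}$ is the Weyl group $\Weyl$, in which the image of $\Symp_4(3)$ is the rotation subgroup. The only involutions outside the rotation subgroup that commute with an element of order $5$ are the reflections \cite[pp.\ 26--27]{Atlas}.

The element $k$ acts on $E/Z$ as the scalar $i$. So $k^2=-\Id$, $k$ inverts $P$, and $k$ commutes with $\SL_2(9)\le\Symp_4(3)$, a group of order divisible by $5$. Since $k$ inverts $Z$, it is not in $\Symp_4(3)$, and so $\Lambda>\Delta$. It follows that the image of $k$ in $\Weyl$ is a reflection.

The normal closure of $k$ in $\Lambda$ contains $[k,P]=P$, and hence is all of $\Lambda$. So $\Lambda/\{\pm\Id\}$ is generated by one conjugacy class of its reflections, and is therefore the Weyl group of an irreducible subsystem of $\mathsf E_6$. These subsystems have types $\mathsf A_1,\dots,\mathsf A_5$, $\mathsf D_4$, $\mathsf D_5$, and $\mathsf E_6$, with one conjugacy class of each type \cite{Dy}. The Sylow $3$-subgroup $P$ of $\Lambda$ has order $3$ and is not normal, which leaves
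\[ \mathsf A_3,\qquad \mathsf A_4,\qquad \mathsf D_4,\qquad \mathsf D_5. \]
Two groups $\Lambda$ of the same type are thus conjugate in $\Out(E)$, and by Sylow's theorem they are conjugate by an element that normalizes $P$.

It remains to extend each $\gamma\in\Aut(E)$ that normalizes $\Aut_S(E)$ to an element of $\Theta$. Since $[P,E/Z]=A_*/Z$, we have $\gamma(A_*)=A_*$. Put $v=(1,0,0)$. Then $\gamma c_v\gamma^{-1}=c_{v'}$ on $E$ for some $v'\in S\sminus E$. This element centralizes $A_*$, so $v'\in A\sminus A_*$. After changing $v'$ by an element of $Z$, we can assume that $\det(v')=0$. Since $S=E\rtimes\gen v=E\rtimes\gen{v'}$, we can extend $\gamma$ to $\theta\in\Aut(S)$ by setting $\theta(v)=v'$. Then $\theta(A)=A$.

The zeros of $\det$ on $A$ are the elements of $Z$ and the eighteen vectors $\pm(1,b,\Nm(b))$. The latter are the $S$-conjugates of $\pm v$, and hence are also the $S$-conjugates of $\pm v'$. So $\theta$ permutes the zeros of $\det$. Substituting $(0,0,1)$ and the vectors $(1,b,\Nm(b))$ into a general quadratic form shows that only the multiples of $\det$ vanish on all of them. Thus $\theta|_A$ preserves $\det$ up to sign, and normalizes $\Gamma_0=\Omega_4^-(3)$.
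\end{proof}

\begin{Prop} \label{p:count11}
In the $M_{11}$-case, there are at most two groups $\Lambda(\calf)$ for $\calf$ standard, and $|\Lambda:\Delta|\ge8$. In the $M_{11}^*$-case, the groups $\Lambda(\calf)$ are all conjugate under $\Theta$, and $|\Lambda:\Delta|\ge4$.
\end{Prop}

\begin{proof}
In both cases, $k^4$ inverts $E/Z$ and centralizes $Z$. The kernel of the map $\Out(E)\to\Aut(E/Z)$ is a quotient of $\Hom(E/Z,Z)$, so it is a $3$-group inverted by $k^4$. It therefore meets both $\outf(E)$ and $C_{\Out(E)}(k^4)$ trivially. It follows that $\outf(E)\le C_{\Out(E)}(k^4)$, and that $\Lambda$ is determined by its image in $\Aut(E/Z)$. We identify it with that image.

By a \emph{line} we mean one of the ten $1$-dimensional $\F_9$-subspaces of $E/Z$. The stabilizer in $\Aut(E/Z)$ of the set of lines is the semilinear group $\Gamma L_2(9)$. We show below that $\Delta$ permutes the lines, after conjugating $\calf$ in the $M_{11}^*$-case. Then $\Delta\le\SL_2(9)$, since $\Delta$ is generated by $3$-elements. This gives the bounds on $|\Lambda:\Delta|$: the element $\phi$ is not $\F_9$-linear, while $k$ is linear, with determinant $-\zeta^2$ of order $4$ in the $M_{11}$-case and with determinant $-1$ in the $M_{11}^*$-case.

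\step{The $M_{11}$-case.} The lines are the images of the maximal abelian subgroups of $E$, so $\Delta$ permutes them. The image of $\Delta$ in $\PSL_2(9)\cong A_6$ is generated by its Sylow $3$-subgroups, which have order $3$ and are not normal. So this image is $A_4$ or $A_5$, and $\Delta$ is its nonsplit double cover. In either group, exactly three Sylow $3$-subgroups $P'$ satisfy $\gen{P,P'}=\Delta$. The $2$-group $K$ permutes these three, and so normalizes one of them, say $P'$.

The line fixed by $P'$ is $k$-invariant, and differs from the line $t=0$ fixed by $P$. Since $k(b,t)=(-\zeta b,\zeta t)$, it is the line $b=0$. So $P'$ consists of the maps $(b,t)\mapsto(b,t+\mu b)$, with $\mu$ running through a subgroup of order $3$ in $\F_9$. That subgroup is $\phi$-invariant, and so is $\F_3$ or $i\F_3$. This leaves at most two possibilities for $\Delta$, and hence for $\Lambda$.

\step{The $M_{11}^*$-case.} Let $B=A_*$, $C$, $D$, and $H$ be as in Proposition \ref{p:key}. By Case 1 in the proof of Proposition \ref{p:E11}, $D=Z$ and $CA=S$. So $C/Z=\{(\psi(t),t)\}$ for some additive map $\psi$, and since $C$ is abelian, the bilinear form $\Tr(\psi(t)t')$ is symmetric.

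Recall that $\scrg=A\oplus\F_3q_1$. The group $S$ is normal in $\scrg\rtimes T$, and for $f\in\scrg$ and $t\in T$ we have ${}^ft=\bigl(f(w)-f(w+t)\bigr)\cdot t$. So the bilinear form that corresponds in this way to ${}^f(ZT)$ is minus the polar form of the quadratic part of $f$. Every symmetric form occurs, and hence $C={}^f(ZT)$ for some $f\in\scrg$. Conjugation by $q_1$ is an element of $\Theta$ that commutes with $K$. After conjugating $\calf$ by a power of it, we can assume that $f\in A$.

The orbit of $B/Z$ under $\outf(E)$ now contains all ten lines: the line $B/Z$ itself, and the nine images of $ZT/Z$ under $P$. Each nontrivial element of $P$ has fixed space $B/Z$, so $H$ stabilizes $B$. By the maximality of $|D|$, any two distinct conjugates of $B$ therefore meet in $Z$. Since the lines cover $E/Z$, they form the whole orbit. Thus $\Delta\le\SL_2(9)$, with equality because $\Delta$ contains more than one Sylow $3$-subgroup of $\SL_2(9)$.
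\end{proof}

\subsection{Identifying the fusion systems}

\begin{Thm} \label{t:small}
Theorem \ref{ThA} holds in cases \textup{(ii)} and \textup{(iii)}.
\end{Thm}

\begin{proof}
We have seen that $S=A\rtimes T$. By Lemma \ref{l:first}(b), we can assume that $\calf=O^{3'}(\calf)$, and we take $\calf$ to be standard.

Let $G$ be one of the first seven groups in Table \ref{tbl:groups}, and let $\calf_G$ be a standard system isomorphic to its $3$-fusion system. By Lemma \ref{l:unique}, the essential subgroup $Q$ corresponds to $E$. The orders of $A$ and $Q$ then show that the first four groups belong to the $A_6$-case, $\Suz$ and $\Ly$ to the $M_{11}$-case, and $\Co_3$ to the $M_{11}^*$-case. Comparing the last column of the table with the bounds on $|\Lambda:\Delta|$ in Propositions \ref{p:count10} and \ref{p:count11}, we see that
\[ \Lambda(\calf_G)=\Out_{\calf_G}(E)\cong N_G(Q)/Q. \]
These groups have orders $48$, $240$, $384$, $3840$ in the $A_6$-case, and $192$, $960$ in the $M_{11}$-case. So by the same two propositions, they represent all of the $\Theta$-classes in each of the three cases. Hence for some $G$, there is a $\Theta$-conjugate $\calf'$ of $\calf_G$ such that
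\[ \Out_{\calf'}(E)=\Lambda(\calf)\le\outf(E). \]

By Lemma \ref{l:rigid}, $\calf'\le\calf$, and by Lemma \ref{l:unique}, $\calf=\gen{\calf',\autf(S)}$. The elements of $\autf(S)=\Aut_M(S)$ whose restrictions to $A$ lie in $\Gamma_0$ form the normal subgroup $\Inn(S)K$. So $\autf(S)$ normalizes $\Lambda(\calf)$ as well as $\Gamma_0$. By Lemma \ref{l:rigid} again, it normalizes $\calf'$. Lemma \ref{l:index}(a) now shows that $\calf=\calf'\cong\calf_G$.

Finally, a nontrivial strongly closed subgroup meets $Z(S)\le A$ nontrivially, and so contains $A$. It then contains the subgroup $C\nleq A$ of Proposition \ref{p:key}. Since $K$ acts irreducibly on $S/A$, it is all of $S$. So $\calf$ is simple by Lemma \ref{l:index}(b).
\end{proof}

\begin{thebibliography}{JLPW}

\bibitem[As]{As} M. Aschbacher, \emph{Overgroups of Sylow subgroups in sporadic groups}, Mem. Amer. Math. Soc. 60 (1986), no. 343.

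\bibitem[AKO]{AKO} M. Aschbacher, R. Kessar, and B. Oliver, \emph{Fusion systems in algebra and topology}, London Math. Soc. Lecture Note Ser. 391, Cambridge Univ. Press, 2011.

\bibitem[BFM]{BFM} E. Baccanelli, C. Franchi, and M. Mainardis, \emph{Fusion systems on a Sylow $3$-subgroup of the McLaughlin group}, J. Group Theory 22 (2019), 689--711.

\bibitem[vB]{vB} M. van Beek, \emph{Exotic fusion systems related to sporadic simple groups}, Math. Proc. Cambridge Philos. Soc. 178 (2025), 331--384; arXiv:2201.01790.

\bibitem[Atlas]{Atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker, and R. A. Wilson, \emph{Atlas of finite groups}, Oxford Univ. Press, 1985.

\bibitem[Dy]{Dy} E. B. Dynkin, \emph{Semisimple subalgebras of semisimple Lie algebras}, Amer. Math. Soc. Transl. (2) 6 (1957), 111--244.

\bibitem[Go]{Go} D. M. Goldschmidt, \emph{$2$-fusion in finite groups}, Ann. of Math. (2) 99 (1974), 70--117.

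\bibitem[JLPW]{JLPW} C. Jansen, K. Lux, R. Parker, and R. Wilson, \emph{An atlas of Brauer characters}, Oxford Univ. Press, 1995.

\bibitem[MS]{MS} F. J. MacWilliams and N. J. A. Sloane, \emph{The theory of error-correcting codes}, North-Holland, 1977.

\bibitem[O1]{O1} B. Oliver, \emph{Fusion systems realizing certain Todd modules}, J. Group Theory 26 (2023), 421--505; arXiv:2204.07750.

\bibitem[O2]{O2} B. Oliver, \emph{Nonrealizability of certain representations in fusion systems}, J. Aust. Math. Soc. 116 (2024), 257--288; arXiv:2209.15375.

\bibitem[PS]{PS} C. Parker and J. Semeraro, \emph{Algorithms for fusion systems with applications to $p$-groups of small order}, Math. Comp. 90 (2021), 2415--2461; arXiv:2003.01600.

\bibitem[Wi]{Wi} D. L. Winter, \emph{The automorphism group of an extraspecial $p$-group}, Rocky Mountain J. Math. 2 (1972), 159--168.

\end{thebibliography}

\end{document}
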